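\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\bC{\mathbb{C}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\newtheorem{thmintro}{Theorem}
\newtheorem{conjintro}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\title[Linear degree bounds for special sets]{Linear degree bounds in the Green-Griffiths-Lang conjecture for varieties finite over an abelian variety}
\author{Claude}
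\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an effective form, uniform in families, of the Green-Griffiths-Lang conjecture for varieties finite over a polarized abelian variety. The degree of each irreducible component of the special set is bounded by an explicit linear function of the degree of a polarization controlling the ramification. Linear growth is optimal. In place of Nevanlinna theory, the proof uses two inequalities for one-parameter families of coverings, both derived from the Hodge index theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Finite morphisms of type $(L,d)$}
Let $A$ be a complex abelian variety of dimension $g$, let $L$ be an ample $\bQ$-divisor class on $A$, and let $\pi\colon X\to A$ be a finite morphism. The variety $X$ may be singular or reducible, and $\pi$ need not be surjective. The degree of an irreducible closed subvariety $Z$ of $A$ or of $X$ is $\deg Z=L^{\dim Z}\cdot Z$. We measure the complexity of $\pi$ as follows.

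\begin{defn}\label{def-type}
The morphism $\pi$ is of type $(L,d)$ if, for every irreducible closed subset $W\subset A$, there is an effective divisor $D$ on $A$ such that $L-D$ is nef, $W\not\subset D$, and $\pi$ is a topological covering with at most $d$ sheets (possibly none) over $W\setminus D$. It is Galois if the automorphisms of $X$ over $A$ act transitively on each non-empty fibre.
\end{defn}

The main example is a normal cover of degree $d$ whose reduced branch divisor $\Theta$ is such that $L-2\Theta$ is nef (Proposition \ref{normal-covers}). Every finite morphism is of type $(mL,d)$ for some $m$ and $d$, and one pair $(m,d)$ serves for all members of an algebraic family (Proposition \ref{families}).

\subsection{Special subsets}
Call a positive-dimensional irreducible closed subvariety $C\subset X$ \emph{abelian} if its normalization is an abelian variety. Equivalently, $\pi(C)$ is a coset of a non-zero abelian subvariety $B\subset A$ and the normalization of $C$ is \'etale over it. We call $B$ the \emph{direction} of $C$. Let $\Sp_B(X)$ be the union of the abelian subvarieties of direction $B$, and put
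\[ \Sp(X)=\bigcup_B \Sp_B(X). \]
Since $\pi$ is finite, a non-constant rational map from an abelian variety to $X$ is a morphism, and its image is abelian. Thus $\Sp(X)$ is the set denoted $\Sp_{ab}(X)$ in \cite{Bru}. By work of Kawamata, Noguchi-Winkelmann-Yamanoi and Yamanoi \cite{Kaw,NWY,Yam}, in the form given in \cite[Theorem 1]{Bru}, it is the union of the entire curves of $X$, and also the union of the subvarieties not of general type. It differs from $X$ exactly when $X$ is of general type.

\subsection{An effective Green-Griffiths-Lang conjecture}
Brunebarbe \cite[Theorem 1]{Bru} proved that if a family $X\to S$ is finite over a torsor under an abelian scheme, then $\Sp(X/S)=\bigcup_s\Sp(X_s)$ is Zariski-closed, and is a proper subset if and only if $X\to S$ is of general type. In particular the degree of $\Sp(X_s)$ is bounded in each family. This gives no value for the bound, and does not compare different families.

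Write $\deg\Sp(X)$ for the sum of the degrees of the irreducible components. Pulling back along an isogeny multiplies $\deg\Sp(X)$ and $L^g$ by the same factor, so the best bound one can hope for is the following.

\begin{conjintro}\label{conj}
If $\pi$ is of type $(L,d)$, then $\deg\Sp(X)\leq c(g,d)\cdot L^g$.
\end{conjintro}

\subsection{Main results}
We prove the linear bound, with an explicit constant, for each irreducible component of $\Sp(X)$, and more generally for the sum over all components of $\Sp_B(X)$.

\begin{thmintro}\label{main}
Let $\pi\colon X\to A$ be a finite morphism of type $(L,d)$. Put $\Lambda=24g^3d$. If $\pi$ is Galois, one may instead put $\Lambda=12g^2$.
\begin{enumerate}
\item For every non-zero abelian subvariety $B\subset A$, the set $\Sp_B(X)$ is Zariski-closed. For every $c\geq0$, its irreducible components $Z$ of dimension $g-c$ satisfy
\[ \sum_Z\deg Z\leq d\,\Lambda^c\,L^g. \]
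\item If $C\subset X$ is an abelian subvariety of dimension $r$ which is maximal for inclusion, then its direction $B$ satisfies
\[ \binom{g}{r}\deg B\leq\Lambda^{g-r}L^g. \]
\item The set $\Sp(X)$ is the union of finitely many $\Sp_B(X)$. Hence each of its components of dimension $g-c$ has degree at most $d\Lambda^cL^g$. If $L$ is integral, then
\[ \deg\Sp(X)\leq c(g)\,d\,(\Lambda^gL^g)^{1+g^2/4}, \]
where $c(g)$ depends only on $g$.
\end{enumerate}
\end{thmintro}

The linear dependence on $L^g$ in (1) and (2) is optimal for every $g\geq2$, already for double covers (section \ref{sharp}). We do not prove Conjecture \ref{conj}: the extra exponent $g^2/4$ in (3) comes from counting the possible directions.

Together with the results quoted above for a single variety, Theorem \ref{main} implies Brunebarbe's relative theorem (section \ref{relative}). It also gives an explicit criterion for hyperbolicity. If no abelian subvariety $0\neq B\subsetneq A$ satisfies the inequality in (2), then every irreducible normal ramified cover of type $(L,d)$ has empty special set, so it is Kobayashi hyperbolic by Brody's theorem.

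For Galois covers the bounds take an intrinsic form, with a constant independent of the group.

\begin{thmintro}\label{galois}
Let $X$ be a normal irreducible Galois cover of an abelian variety of dimension $g$, with $K_X$ ample. Let $Z\subset X$ be an irreducible component of $\Sp(X)$ or a maximal abelian subvariety, and let $c$ be its codimension. Then
\[ K_X^{g-c}\cdot Z\leq(48g^2)^c\,K_X^g. \]
\end{thmintro}

The key step is Theorem \ref{key}, which bounds the locus in a family of cosets where a ramified covering acquires an \'etale component. At such a coset, either many branch points collide, or the ramification is spread very unevenly over the components. Propositions \ref{collision} and \ref{uneven} bound how often each can happen along a curve of cosets. The degree of the branch divisor cancels from the resulting estimates, and this is why the final bounds are linear.

\subsection{Earlier results}
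For closed immersions, the finiteness of the set of maximal directions goes back to Bogomolov, and degree bounds follow from B\'ezout's theorem as in \cite{Phi,BZ}. For ramified covers, the proofs in \cite{NWY,Yam,Bru} use second main theorems to control tangencies with the branch divisor. So does the recent work of Gao over function fields \cite{Gao1,Gao2}; see the survey \cite{Xie}. The idea of counting tangencies is taken from these papers, whose exceptional sets come without explicit degree bounds.

On minimal surfaces of general type, Miyaoka \cite{Miy} bounds the canonical degree of a curve of given genus when the curve is smooth or $c_1^2>c_2$. Theorem \ref{galois} is an inequality of this kind in any dimension. For covers of algebraic tori, Fuchs, Mantova and Zannier \cite{FMZ} prove a Bertini theorem for cosets with finitely many exceptional subgroups. We know of no earlier explicit bound for the special set of an arbitrary ramified cover of an abelian variety of dimension at least three.

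Lemma \ref{seshadri} is the usual volume bound for Seshadri constants. The pigeonhole argument in Lemma \ref{levels} comes from zero estimates and from Faltings' product theorem \cite{Phi,Fal}.

\subsection{Conventions}
\begin{itemize}
\item Varieties are reduced and defined over $\bC$. Pull-backs of divisor classes are often omitted from the notation.
\item A \emph{covering} is a finite topological covering, possibly disconnected. It is \emph{Galois} if its deck transformations act transitively on the fibres. This property passes to pull-backs and to connected components.
\item A \emph{test curve} in a projective variety $T$ is a non-constant morphism $\varphi\colon S\to T$ from a smooth connected projective curve. For $s\in S$, we write $e_s$ for the order at $s$ of the pull-back of the maximal ideal of $\varphi(s)$.
\item A function is \emph{constructible} if it takes finitely many values and has constructible level sets.
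\end{itemize}

\section{Preliminaries}

\subsection{Normal surfaces}\label{surfaces}
We use Mumford's intersection pairing for Weil divisors on a normal projective surface $Y$ \cite{Mum}. The following standard properties are obtained by pulling back to a resolution, the minimal one in the case of (b).
\begin{enumerate}
\item[(a)] The intersection number of effective divisors without common component is a sum of non-negative local terms. These are the usual ones if one divisor is Cartier.
\item[(b)] An irreducible curve $C$ of geometric genus $g(C)$ satisfies $(K_Y+C)\cdot C\geq2g(C)-2$.
\item[(c)] If $C'$ is the strict transform of $C$ under a birational morphism $Y'\to Y$ of normal projective surfaces, then $C'^2\leq C^2$.
\item[(d)] (Hodge index theorem.) If $F$ is a fibre of a surjective morphism from $Y$ to a curve, and $\zeta$ is an $\bR$-divisor with $\zeta\cdot F=0$, then $\zeta^2\leq0$.
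\end{enumerate}

\subsection{From test curves to degrees}
In this section $T$ is an irreducible projective variety of dimension $k\geq1$. Degrees are taken with respect to an ample $\bQ$-class $H$, and $\gamma$ is a positive real number.

\begin{lem}\label{seshadri}
Let $V\subsetneq T$ be closed. Let $Z_1,\dots,Z_m$ be distinct irreducible components of $V$ of dimension $z$, with dense open subsets $Z_i^\circ$. Suppose that every test curve with $\varphi(S)\not\subset V$ satisfies
\[ \sum_{\varphi(s)\in\bigcup Z_i^\circ}e_s\leq\gamma\deg\varphi^*H. \]
Then $\sum_i\deg Z_i\leq\gamma^{k-z}\deg T$.
\end{lem}

\begin{proof}
Choose $a$ with $aH$ very ample, and let $T'$ be the intersection of $z$ general members of $|aH|$. It meets $\bigcup Z_i^\circ$ in $a^z\sum\deg Z_i$ points $p$, each isolated in $V\cap T'$. Blow up these points on $T'$, and let $E$ be the exceptional Cartier divisor.

The class $\gamma H-E$ is non-negative on curves contained in $E$ and on curves disjoint from $E$. A curve of $T'$ through one of the points $p$ is not contained in $V$, so the hypothesis gives non-negativity on its strict transform. Thus $\gamma H-E$ is nef, and
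\[ 0\leq(\gamma H-E)^{k-z}=\gamma^{k-z}a^z\deg T-\sum_p\mult_pT'. \qedhere\]
\end{proof}

\begin{lem}\label{levels}
Let $U\subset T$ be dense and open, let $u\colon U\to\bR$ be constructible with generic value at most $0$, and let $\delta>0$. Suppose that, for every integer $0\leq i<k$ and every test curve meeting $U$ on which the generic value of $u$ is at most $i\delta$,
\[ \sum_{u(\varphi(s))>(i+1)\delta}e_s\leq\gamma\deg\varphi^*H. \]
Then $\{u>k\delta\}$ is covered by finitely many proper irreducible closed subsets of $T$, among which those of codimension $c$ have total degree at most $k\gamma^c\deg T$.
\end{lem}

\begin{proof}
Let $V_i$ be the closure of $\{u>i\delta\}$, so that $T\supsetneq V_0\supset\dots\supset V_k$. For $t\in V_k$, the $k+1$ integers $\dim_tV_i$ lie between $0$ and $k-1$. Hence $\dim_tV_i=\dim_tV_{i+1}$ for some $i<k$, and $t$ lies on a common irreducible component of $V_i$ and $V_{i+1}$.

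On a dense open subset of such a component, $u>(i+1)\delta$. On a test curve meeting $U$ and not contained in $V_i$, the generic value of $u$ is at most $i\delta$. Apply Lemma \ref{seshadri} to $V_i$ and these common components, and sum over $i$.
\end{proof}

\section{Generalities on morphisms of type $(L,d)$}

\begin{prop}\label{normal-covers}
Let $X$ be normal and irreducible, and let $\pi\colon X\to A$ be finite, surjective of degree $d$, and \'etale outside a reduced divisor $\Theta$. If $L-2\Theta$ is nef, then $\pi$ is of type $(L,d)$.
\end{prop}

\begin{proof}
We first show that $\pi$ is a covering over the set of points where $\Theta$ has a given multiplicity $m$. Near such a point, choose a polydisc $\Omega$ in which $\Theta$ is defined by a Weierstrass polynomial of degree $m$ in the last coordinate. The group $\pi_1(\Omega\setminus\Theta)$ is generated by the loops in a general vertical disc.

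If $w\in\Omega$ also has multiplicity $m$, then the vertical disc through $w$ meets $\Theta$ at no other point. Nearby vertical discs therefore have all their $m$ intersection points close to $w$. So $\pi_1(\Omega'\setminus\Theta)\to\pi_1(\Omega\setminus\Theta)$ is onto for arbitrarily small polydiscs $\Omega'$ around $w$. As $X$ is normal, each connected component of $\pi^{-1}(\Omega)$ contains exactly one point over $w$. Since $\pi$ is proper, this proves the assertion.

Now let $W\subset A$ be irreducible and closed, and let $m$ be the multiplicity of $\Theta$ at its general point. Let $\theta$ be a theta function with divisor $\Theta$. Choose $a$, and a multi-index $\alpha$ with $|\alpha|=m$, such that $\partial^\alpha\theta(x)\,\theta(x+a)$ is not identically zero over $W$. As a function of $x$, the product $\theta(x+y)\theta(x+a-y)$ has a factor of automorphy independent of $y$. Hence
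\[ \partial_y^\alpha\big(\theta(x+y)\theta(x+a-y)\big)\big|_{y=0} \]
is a section of a line bundle numerically equivalent to $2\Theta$. Over $W$ it equals $\partial^\alpha\theta(x)\,\theta(x+a)$. Its divisor $D$ does not contain $W$, and $\Theta$ has multiplicity exactly $m$ on $W\setminus D$.
\end{proof}

\begin{prop}\label{families}
Let $A\to S$ be an abelian scheme over a variety, with a relatively ample line bundle $L$, and let $X\to A$ be finite. There are $m$ and $d$ such that $(X_s)_{\mathrm{red}}\to A_s$ is of type $(mL_s,d)$ for every $s\in S(\bC)$.
\end{prop}

\begin{proof}
We may assume that $S$ is affine. Generic \'etaleness and Noetherian induction give closed subsets $A=V_0\supset\dots\supset V_l=\varnothing$ and an integer $d$ such that $X\to A$ is a covering with at most $d$ sheets over each $V_i\setminus V_{i+1}$. Choose $m$ such that all the $V_i$ are cut out by sections of $L^{\otimes m}$. Given $W\subset A_s$, let $i$ be maximal with $W\subset V_i$. Take a section vanishing on $V_{i+1}$ but not on $W$, and restrict its divisor to $A_s$.
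\end{proof}

\section{Coverings of families of cosets}\label{cosets}

\subsection{The quotient polarization}
Fix an abelian subvariety $B\subset A$ of dimension $r\geq1$. Write $q\colon A\to Q=A/B$ and $N=L_{|B}$. Let $B^\perp$ be the abelian subvariety orthogonal to $B$ for the Hermitian form of $L$. Let $M$ be the ample $\bQ$-class on $Q$ whose pull-back to $B^\perp$ is $L_{|B^\perp}$. Degrees on $Q$ are taken with respect to $M$.

The isogenies $B\times B^\perp\to A$ and $B^\perp\to Q$ have the same degree, and $L$ pulls back to a product polarization under the first. Hence, for $T\subset Q$ irreducible of dimension $k$,
\begin{equation}\label{degree-formula}
\deg q^{-1}(T)=\binom{r+k}{r}\deg B\cdot\deg T.
\end{equation}

\subsection{The branch divisor}\label{setting}
Let $T\subset Q$ be irreducible and closed, with normalization $\tilde T$. Let $D$ be an effective divisor on $A$ such that $L-D$ is nef and $q^{-1}(T)\not\subset D$. The variety $\cW=A\times_Q\tilde T$ is normal, and its fibres $P_t$ over $\tilde T$ are cosets of $B$. Let $\cD$ be the pull-back of $D$ to $\cW$, and put
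\[ U=\{t\in\tilde T\mid P_t\not\subset\cD\}. \]
This is a dense open subset of $\tilde T$.

Let $\cU$ be a connected covering of $\cW\setminus\cD$ with $d$ sheets. For $t\in U$, each connected component of its restriction to $P_t\setminus\cD$ extends to a finite normal cover $C\to P_t$. We call these the \emph{components of $\cU$ over $t$}. Writing $R_C$ for the ramification divisor, we set
\[ \rho(t)=\min_C\frac{L^{r-1}\cdot R_C}{\deg(C/P_t)}. \]
By purity of the branch locus, $\rho(t)=0$ if and only if some component over $t$ is \'etale.

Let $\Delta\subset\cW_U$ be the reduced union of the components of $\cD_U$ around which $\cU$ has non-trivial monodromy. We call it the \emph{branch divisor} of $\cU$. On a variety smooth over a normal base, a Weil divisor containing no component of a fibre is Cartier \cite[21.14.3]{EGA}. So $\Delta$ is a relative effective Cartier divisor over $U$, and $n=\deg\Delta_t$ does not depend on $t$. We set
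\[ j(t)=n-\deg(\Delta_t)_{\mathrm{red}}. \]

\begin{lem}\label{monodromy}
\begin{enumerate}
\item Let $t\in U$, and let $G\subset P_t$ be a prime divisor of multiplicity $m$ in $\Delta_t$. The monodromy of $\cU_{|P_t\setminus\cD}$ around $G$ is trivial if $m=0$ and non-trivial if $m=1$.
\item The functions $j$ and $\rho$ are constructible. For general $t$, one has $j(t)=0$ and $\rho(t)\geq n/d$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a small disc in $P_t$ transverse to $G$ at a general point. Move it slightly to a general disc in a general fibre, keeping its boundary away from $\cD$. The new disc meets $\cD_{\mathrm{red}}$ transversally, and exactly $m$ of the intersection points lie on $\Delta$. The monodromy along the boundary is thus a product of $m$ non-trivial permutations. This proves (1).

Restrict the family to any irreducible subvariety of $U$. In characteristic zero, normalization and reduction commute with taking general fibres. So $j$ and $\rho$ are constant on a dense open subset of this subvariety, and they are constructible by Noetherian induction.

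For general $t\in U$ the divisor $\Delta_t$ is reduced, so by (1) the total degree of the ramification over $t$ is at least $n$. The normalization of $\cW$ in $\cU$ is irreducible, and the components over a general $t$ are general fibres of its Stein factorization. They therefore all have the same ratio, which is at least $n/d$.
\end{proof}

In particular, if $\Delta=0$, then every component over every $t\in U$ is \'etale.

\section{Two inequalities for coverings over a curve}

We keep the notation of section \ref{setting} and assume $\Delta\neq0$.

\subsection{Notations}\label{notations}
Let $\varphi\colon S\to\tilde T$ be a test curve with $S^\circ=\varphi^{-1}(U)$ non-empty, and put $h=\deg\varphi^*M$. We view $j$ and $\rho$ as functions on $S^\circ$, with generic values $j_S$ and $\rho_S$.

Replacing $S$ by a finite cover multiplies both sides of the inequalities below by its degree. We may therefore assume that $S\to Q$ lifts to $\psi\colon S\to B^\perp$. The map $(b,s)\mapsto b+\psi(s)$ then identifies $B\times S$ with $\cW\times_{\tilde T}S$.

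Let $D_S$ be the pull-back of $D$, and let $\Delta_S$ be the closure of the pull-back of $\Delta$ to $B\times S^\circ$, with its multiplicities. Then $\Delta_S\leq D_S$, and $\Delta_S$ has no vertical component. Since the curves $\{b\}\times S$ cover $B\times S$ and $L-D$ is nef,
\begin{equation}\label{height}
\Delta_S\cdot(\{b\}\times S)\leq D_S\cdot(\{b\}\times S)\leq h.
\end{equation}

Let $\tau$ be a local coordinate at $s\in S$. Both $\varphi$ and $\psi$ are constant modulo $\tau^{e_s}$, because $B^\perp\to Q$ is \'etale. If $s\notin S^\circ$, it follows that $D_S$ contains the fibre over $s$ with multiplicity at least $e_s$. Hence
\begin{equation}\label{contained}
\sum_{s\notin S^\circ}e_s\leq h.
\end{equation}
If $s\in S^\circ$, it follows that
\begin{equation}\label{constant}
\Delta_S\times_S\Spec\bC[\tau]/(\tau^{e_s})=\Delta_s\times\Spec\bC[\tau]/(\tau^{e_s}).
\end{equation}

Finally, fix a smooth curve $\Gamma_0\subset B$ which is a complete intersection of $r-1$ members of a very ample linear system proportional to $N$. If $r=1$, then $\Gamma_0=B$. Its class is $\lambda N^{r-1}$ with $\lambda>0$.

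\subsection{Collisions of branch points}

\begin{prop}\label{collision}
One has $j(s)\geq j_S$ for all $s\in S^\circ$, and
\[ \sum_{s\in S^\circ}e_s\,(j(s)-j_S)\leq2nh. \]
\end{prop}

\begin{proof}
Put $\Delta'=(\Delta_S)_{\mathrm{red}}$. For $s\in S^\circ$ and a component $G$ of $\Delta_s$, let $\nu_G\geq1$ be the multiplicity of $G$ in the fibre $\Delta'_s$. This fibre has degree $n-j_S$, so
\begin{equation}\label{jump}
j(s)-j_S=\sum_G(\nu_G-1)\deg G.
\end{equation}
This is non-negative, and it is zero for all but finitely many $s$.

Choose a general $v\in\Lie B$. Differentiating local equations of $\Delta'$ along $v$ gives a section of $\cO(\Delta')_{|\Delta'}$. No component of $\Delta'$ is $B$-invariant, as none is vertical. So this section does not vanish identically on any component. Its zero scheme $Z$ is a local complete intersection of codimension two, with class $\Delta'^2$.

The Castelnuovo-Severi inequality says that a divisor on a product of two curves has self-intersection at most twice the product of its degrees on the two rulings. Applying it on $\Gamma_0\times S$ and using \eqref{height}, we obtain
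\begin{equation}\label{CS}
N^{r-1}\cdot Z\leq2nh.
\end{equation}
By \eqref{jump} and \eqref{CS}, it suffices to show that $Z$ has multiplicity at least $e_s(\nu_G-1)$ along $G$ whenever $\nu=\nu_G\geq2$.

There are finitely many such $G$, so $v$ is transverse to each at a general point. Restrict to the surface germ through this point with coordinates $(x,\tau)$, where $x$ is the parameter of the flow of $v$. There $\Delta'$ and $\Delta_S$ have Weierstrass polynomials
\[ \prod_{i=1}^{\nu}(x-x_i)\qquad\text{and}\qquad\prod_{i=1}^{\nu}(x-x_i)^{m_i}, \]
where the $x_i$ are Puiseux series in $\tau$ and $m_i\geq1$. The multiplicity of $Z$ along $G$ is $\ord_\tau\prod_{i<l}(x_i-x_l)^2$.

By \eqref{constant}, the second polynomial is congruent to a power of $x$ modulo $\tau^{e_s}$. Newton's identities show that $p_a=\sum_im_ix_i^a$ is divisible by $\tau^{e_s}$ for every $a\geq1$. Now Vandermonde's formula gives
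\[ \det(p_{a+b})_{0\leq a,b<\nu}=\prod_im_i\cdot\prod_{i<l}(x_i-x_l)^2, \]
and all rows of this matrix except the first are divisible by $\tau^{e_s}$.
\end{proof}

\subsection{Components with little ramification}

\begin{prop}\label{uneven}
Let $0<\delta\leq\beta\leq\rho_S$, and let $\Sigma$ be the finite set of $s\in S^\circ$ such that $j(s)\leq\delta/4$ and $\rho(s)\leq\beta-\delta$. Then
\[ \sum_{s\in\Sigma}e_s\leq\frac{4d\beta}{\delta}\,h. \]
\end{prop}

The proof occupies the rest of this section. We begin by reducing to surfaces.

After a further base change, sufficiently ramified over $S\setminus S^\circ$, the pull-back of $\cU$ has trivial monodromy around every fibre of $B\times S\to S$. By Lemma \ref{monodromy}(1), it then extends to a covering of $(B\times S)\setminus\Delta_S$.

Let $\Gamma$ be a general translate of $\Gamma_0$. By Kleiman's transversality theorem, it meets $(\Delta_s)_{\mathrm{red}}$ transversally at smooth points, for $s\in\Sigma$ and for general $s$. Its preimage in a component of $\cU$ over such an $s$ is therefore smooth. This preimage is also connected, being the preimage of a linear space of codimension $r-1$ under a finite map from an irreducible projective variety of dimension $r$ \cite[Theorem 3.3.3]{Laz}. So for these $s$, computing $j$ and $\rho$ on $\Gamma$ instead of $B$ multiplies them by $\lambda$. We multiply $\beta$ and $\delta$ by $\lambda$ as well, which leaves the statement unchanged, and compute on $\Gamma$ from now on.

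Write $\Delta_\Gamma$ for the restriction of $\Delta_S$ to $\Gamma\times S$. The normalization of $\Gamma\times S$ in the covering is a disjoint union of irreducible normal surfaces, whose degrees add up to $d$. For each $s\in\Sigma$, choose a component $C_s$ of the fibre over $s$ at which the minimum $\rho(s)$ is attained.

Fix one of these surfaces $p\colon Y\to\Gamma\times S$, of degree $d_Y$, and put $\Sigma_Y=\{s\in\Sigma\mid C_s\subset Y\}$. It suffices to prove
\begin{equation}\label{goal}
\sum_{s\in\Sigma_Y}e_s\leq\frac{4d_Y\beta}{\delta}\,h.
\end{equation}
Let $R$ be the ramification divisor of $p$. It is horizontal, $R\leq p^*\Delta_\Gamma$, and $K_Y=p^*K_{\Gamma\times S}+R$.

\begin{claim}\label{R2}
One has $R^2\geq0$.
\end{claim}

\begin{proof}
We first show that every component $E$ of $\Delta_\Gamma$ satisfies
\begin{equation}\label{moving}
K_{\Gamma\times S}\cdot E\leq2g(E)-2.
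\end{equation}
Let $(f_B,f_S)\colon\tilde\Delta\to B\times S$ be a resolution of a component of $\Delta_S$ containing $E$. As the translate $\Gamma$ is general, the normalization $\tilde E$ of $E$ is a component of a general fibre of
\[ \Gamma_0\times\tilde\Delta\to B,\qquad(x,y)\mapsto f_B(y)-x. \]
In particular its normal bundle $\mathcal N$ is trivial. The map $(x,y)\mapsto(x,f_S(y))$ to $\Gamma_0\times S\simeq\Gamma\times S$ is dominant. So at a general point of $\tilde E$ it is submersive, and its restriction to $\tilde E$ is immersive. Its differential thus induces a non-zero map from $T_{\tilde E}\otimes\mathcal N$ to the pull-back of $\bigwedge^2T_{\Gamma\times S}$. This proves \eqref{moving}.

Let $R_1$ be a component of $R$, of coefficient $a\geq1$. By \ref{surfaces}(b), the Hurwitz formula and \eqref{moving},
\[ (K_Y+R_1)\cdot R_1\geq2g(R_1)-2\geq p^*K_{\Gamma\times S}\cdot R_1. \]
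Thus $(R+R_1)\cdot R_1\geq0$, and
\[ (a+1)\,R\cdot R_1=a\,(R+R_1)\cdot R_1+(R-aR_1)\cdot R_1\geq0. \]
This holds for every component of $R$, so $R^2\geq0$.
\end{proof}

For $s\in\Sigma_Y$, let $c_s\geq1$ be the degree of $C_s$ over $\Gamma$. Let $m_s$ be the sum of the multiplicities of the multiple points of the divisor cut by $\Delta_\Gamma$ on $\Gamma\times\{s\}$. Since $\mu\leq2(\mu-1)$ for $\mu\geq2$, we have $m_s\leq2j(s)\leq\delta/2$.

\begin{claim}\label{RC}
One has $R\cdot C_s\leq c_s(\beta-\delta/2)$.
\end{claim}

\begin{proof}
At a simple point, $\Delta_\Gamma$ is smooth and transverse to the fibre. Above it, $p$ has the local form $(y,\tau)\mapsto(y^a,\tau)$. Such points therefore contribute to $R\cdot C_s$ what they contribute to the ramification of the normalization of $C_s$ over $\Gamma$, which is at most $c_s\rho(s)$ in total. The points above a point of multiplicity $\mu\geq2$ contribute at most $c_s\mu$, because $R\leq p^*\Delta_\Gamma$. Hence $R\cdot C_s\leq c_s(\rho(s)+m_s)$.
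\end{proof}

\begin{claim}\label{C2}
One has $-C_s^2\leq c_s\delta/(2e_s)$.
\end{claim}

\begin{proof}
Write $e=e_s$. By \eqref{constant}, at a point of multiplicity $\mu\geq2$ the divisor $\Delta_\Gamma$ has an equation $x^\mu+\tau^ef(x,\tau)$, where $x$ is a local coordinate on $\Gamma$. Let $V\to\Gamma\times S$ be the normalized blow-up of the ideals $(x^\mu,\tau^e)$ at all these points, and let $F'$ be the strict transform of $\Gamma\times\{s\}$. The divisor of $\tau^e$ is the sum of $eF'$ and the exceptional Cartier divisor, which is defined by $x^\mu$ near $F'$. Intersecting with $F'$ gives
\[ F'^2=-m_s/e. \]

Let $p'\colon Y'\to V$ be the normalization of $V$ in the function field of $Y$. We check that the components of $p'^{-1}(F')$ are disjoint. Away from the exceptional curves this follows from the local form of $p$. Near an exceptional curve, put $z=\tau^e/x^\mu$ and consider the neighbourhood $\Omega=\{|x|<\epsilon,\ |z|<\epsilon\}$ of its intersection with $F'$. The complement of the exceptional curve in $\Omega$ is
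\[ \Omega^*=\{0<|x|<\epsilon,\ |\tau|^e<\epsilon|x|^\mu\}. \]
For small $\epsilon$, this set misses $\Delta_\Gamma$, and it deformation retracts onto the punctured disc $\Omega^*\cap F'$. So each connected component of $p'^{-1}(\Omega^*)$ contains exactly one component of the preimage of that punctured disc. Since $Y'$ is normal, distinct components of $p'^{-1}(\Omega^*)$ have disjoint closures in $p'^{-1}(\Omega)$. This proves the disjointness.

The divisor $p'^*F'$ is reduced. Hence the strict transform $C'$ of $C_s$ satisfies
\[ C'^2=C'\cdot p'^*F'=-c_sm_s/e. \]
We conclude by \ref{surfaces}(c).
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{uneven}]
Let $F$ be a fibre of $Y\to S$, and let $P=p^*(\{x\}\times S)$ for a general $x\in\Gamma$. Then $P^2=0$, $P\cdot F=d_Y$ and $P\cdot C_s=c_s$. Moreover $R\cdot P\leq d_Yh$ by \eqref{height}. Put
\[ \rho_Y=\frac{R\cdot F}{d_Y},\qquad\xi=R-\rho_YP,\qquad\theta=\rho_Y-\beta+\frac\delta2. \]
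The number $\rho_Y$ is an average of the ratios of components of a general fibre. So $\rho_Y\geq\rho_S\geq\beta$, and $\theta\geq\delta/2$. By Claims \ref{R2} and \ref{RC},
\[ \xi\cdot F=0,\qquad-\xi^2\leq2\rho_Yd_Yh,\qquad-\xi\cdot C_s\geq c_s\theta. \]
Apply the Hodge index theorem to
\[ \zeta=\xi-\frac{2\theta}{\delta}\sum_{s\in\Sigma_Y}e_sC_s. \]
The curves $C_s$ lie in distinct fibres, so Claim \ref{C2} gives
\[ 0\geq\zeta^2\geq\xi^2+\Big(\frac{4\theta^2}{\delta}-\frac{2\theta^2}{\delta}\Big)\sum_{s\in\Sigma_Y}e_sc_s. \]
Therefore $\sum_{s\in\Sigma_Y}e_s\leq\delta d_Yh\,\rho_Y/\theta^2$. The quotient $\rho_Y/\theta^2=(\theta+\beta-\delta/2)/\theta^2$ decreases with $\theta$, so it is at most $4\beta/\delta^2$. This proves \eqref{goal}.
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{galois}}

\subsection{The inductive step}
Fix $B$ as in section \ref{cosets}. Let $\Lambda=24g^3d$, or $\Lambda=12g^2$ if all the coverings considered are Galois. Define the \emph{weight} of an irreducible closed subset $T\subset Q$ by
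\[ w(T)=\Lambda^{\dim T}\deg T. \]

\begin{thm}\label{key}
Let $T$, $D$ and $U$ be as in section \ref{setting}, and consider a covering of $q^{-1}(T)\setminus D$ with at most $d$ sheets. Let $\cU_i$ be the connected components of its pull-back to $\cW\setminus\cD$, with branch divisors $\Delta_i$. There is a finite set $\cZ(T)$ of proper irreducible closed subsets of $T$ with
\[ \sum_{Z\in\cZ(T)}w(Z)\leq\tfrac12\,w(T), \]
whose union contains the images of
\begin{enumerate}
\item[(a)] the points of $\tilde T\setminus U$;
\item[(b)] the points of $U$ over which some $\cU_i$ with $\Delta_i\neq0$ has an \'etale component.
\end{enumerate}
\end{thm}

\begin{proof}
Put $k=\dim T\leq g-1$. If $k=0$, there are no such points. Assume $k\geq1$. We cover these points by subvarieties of $\tilde T$; taking images in $T$ preserves dimensions and does not increase degrees. All the bounds below concern the total degree in a given codimension $c\geq1$, divided by $\deg T$.

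By \eqref{contained} and Lemma \ref{seshadri}, the components of $\tilde T\setminus U$ contribute at most $1$.

Let $\cU_i$ have $d_i$ sheets and $\Delta_i\neq0$, and let $n>0$, $j$ and $\rho$ be its invariants. Put
\[ \kappa=\frac n{d_i},\qquad\delta=\frac\kappa{k+1}. \]
First apply Lemma \ref{levels} to $j$, with step $\delta/(4k)$. By Proposition \ref{collision}, its hypothesis holds with $\gamma=8k(k+1)d_i$. So $\{j>\delta/4\}$ is covered by subvarieties contributing at most $k(8k(k+1)d_i)^c$. Let $U'$ be their complement in $U$.

Next apply Lemma \ref{levels} to $u=\kappa-\rho$ on $U'$, with step $\delta$. The generic value of $u$ is at most $0$ by Lemma \ref{monodromy}(2). Proposition \ref{uneven}, with $\beta=\kappa-l\delta$ for $0\leq l<k$, gives the hypothesis with $\gamma=4(k+1)d_i$. If $\rho(t)=0$, then $u(t)=\kappa>k\delta$. So the points of $U'$ with $\rho=0$ are covered by subvarieties contributing at most $k(4(k+1)d_i)^c$.

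Since $\sum d_i\leq d$, the total contribution is at most
\[ \big(1+8k^2(k+1)d+4k(k+1)d\big)^c\leq(8g^3d)^c=(\Lambda/3)^c. \]

If the covering is Galois, the $\cU_i$ are isomorphic and we need consider only one. A non-trivial monodromy permutation then has no fixed point. By Lemma \ref{monodromy}(1), if there is an \'etale component over $t$, then $\Delta_t$ has no component of multiplicity one, so $j(t)\geq n/2$. Apply Lemma \ref{levels} to $j$, with step $n/(2k+2)$ and $\gamma=4(k+1)$. The total contribution is at most
\[ \big(1+4k(k+1)\big)^c\leq(4g^2)^c=(\Lambda/3)^c. \]

In both cases $\sum w(Z)\leq w(T)\sum_{c\geq1}3^{-c}=w(T)/2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(1)}
For each irreducible closed $T\subset Q$, choose $D$ as in Definition \ref{def-type} for $W=q^{-1}(T)$, and apply Theorem \ref{key} to the covering induced by $\pi$. Start from $Q$, add the members of $\cZ(Q)$, and repeat with each subset added. Dimensions decrease, so we obtain a finite collection $\cT$ with
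\begin{equation}\label{total-weight}
\sum_{T\in\cT,\ T\neq Q}w(T)\leq w(Q).
\end{equation}
Every point of $Q$ lies in some $T\in\cT$ and in no member of $\cZ(T)$.

For $T\in\cT$ and $i$ with $\Delta_i=0$, let $p\colon\cY_i\to\cW$ be the normalization of $\cW$ in $\cU_i$. It is the normalization of a component of $X\times_A\cW$. Its image $X_{T,i}\subset X$ is closed and irreducible, of dimension $r+\dim T$. We claim that
\begin{equation}\label{description}
\Sp_B(X)=\bigcup_{T,i}X_{T,i}.
\end{equation}

Let $C$ be abelian with $\pi(C)=q^{-1}(t)$, and choose $T\in\cT$ with $t\in T\setminus\bigcup\cZ(T)$. Then $\pi(C)\not\subset D$ by (a). The normalization of $C$ is an \'etale component of some $\cU_i$ over a point above $t$, and $\Delta_i=0$ by (b). So $C\subset X_{T,i}$.

Conversely, let $y\in\cY_i$. Choose a map $\sigma\colon S\to\cY_i$ from a smooth connected curve whose image contains $y$ and meets $\cU_i$. Consider
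\[ B\times S\to\cW,\qquad(b,s)\mapsto d!\cdot b+p(\sigma(s)). \]
For general $s$, the point $\sigma(s)$ lies on an \'etale component of degree at most $d$. Hence the restriction to $B\times\{s\}$ lifts to $\cY_i$, with $0\mapsto\sigma(s)$.

The fibre product $(B\times S)\times_\cW\cY_i$ is \'etale over $B\times S$ at the general point of the curve $s\mapsto(0,s,\sigma(s))$. So a unique irreducible component contains this curve. Its normalization has a section over $S$, hence irreducible general fibres, and these are the graphs of the lifts. This component is therefore finite and birational over $B\times S$, hence isomorphic to it. We obtain a lift $B\times S\to\cY_i$ extending $\sigma$. It shows that the image of $y$ in $X$ lies on an abelian subvariety of direction $B$, which proves \eqref{description}.

If $r+\dim T=g-c$, then \eqref{degree-formula}, applied to $T$ and to $Q$, gives
\[ \sum_i\deg X_{T,i}\leq d\deg q^{-1}(T)\leq d\,L^g\,\frac{\deg T}{\deg Q}=d\,\Lambda^cL^g\,\frac{w(T)}{w(Q)}. \]
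For $c=0$ only $T=Q$ occurs. For $c\geq1$, sum over $T$ and use \eqref{total-weight}. \qed

\subsection{Proof of Theorem \ref{main}(2)}
By \eqref{degree-formula}, the assertion is the case $T=Q$ of the following result.

\begin{prop}\label{large}
If $B$ is the direction of a maximal abelian subvariety $C\subset X$, then $w(T)\geq1$ for every irreducible closed subset $T\subset Q$.
\end{prop}

\begin{proof}
Weights are positive rational numbers with bounded denominators, so some $T_0$ has minimal weight. Suppose that $w(T_0)<1$. Points have weight $1$, so $\dim T_0>0$. By minimality, $\cZ(T)$ is empty whenever Theorem \ref{key} is applied to a translate $T$ of $T_0$.

Translate $T_0$ so that it contains $0$. The sum of sufficiently many copies of $T_0$ is then a non-zero abelian subvariety $Q'\subset Q$. Write $\pi(C)=q^{-1}(t_0)$, and put $T'=t_0+Q'$ and $W'=q^{-1}(T')$. Call a subset of $T'$ \emph{stable} if it contains $t+T_0$ whenever it contains $t$. The only stable subsets are $\varnothing$ and $T'$.

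Choose $D$ for $W'$ as in Definition \ref{def-type}. The set of $t\in T'$ with $q^{-1}(t)\subset D$ is stable, since otherwise Theorem \ref{key}(a) would fail for some $t+T_0$. This set is not $T'$, so it is empty.

Let $\cU$ be the connected component of $\pi^{-1}(W'\setminus D)$ containing $C\setminus\pi^{-1}(D)$. Consider the set of $t\in T'$ over which $\cU$ has an \'etale component. It contains $t_0$. If it contains $t$, apply Theorem \ref{key}(b) to the restriction of $\cU$ over $t+T_0$. Some $\cU_i$ must have zero branch divisor, and it provides an \'etale component over every point of $t+T_0$. So this set is stable, and it equals $T'$.

By Lemma \ref{monodromy}(2), the branch divisor of $\cU$ over $T'$ is therefore zero. Since $D$ contains no fibre of $W'\to T'$, the covering $\cU$ extends to an \'etale cover of the whole coset $W'$. The closure of $\cU$ in $X$ is then an abelian subvariety strictly containing $C$, a contradiction.
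\end{proof}

\subsection{Proof of Theorem \ref{main}(3)}
Every abelian subvariety of $X$ lies in a maximal one, so it suffices to count the directions of the maximal ones. For finiteness we may replace $L$ by a multiple, so assume that $L$ is integral.

Let $B\neq B'$ be two such directions of the same dimension $r<g$. Give $\Lie A$ the Hermitian norm defined by $L$, and let $\epsilon$ be the largest distance from a unit vector of $\Lie B'$ to $\Lie B$. This is the gap metric on the Grassmannian of $r$-planes. The Hermitian form of $q^*M$ is the squared distance to $\Lie B$, so $\epsilon^2L-q^*M$ is nef on $B'$. With $l=\dim q(B')\geq1$, Proposition \ref{large} gives
\[ \epsilon^{2l}\deg B'\geq(q^*M)^l\cdot L^{r-l}\cdot B'=\deg q(B')\cdot\deg(B\cap B')\geq\Lambda^{-l}. \]
Since $1\leq\deg B'\leq\Lambda^{g-1}L^g$ by (2), we get $\epsilon^2\geq(\Lambda^gL^g)^{-1}$.

The Grassmannian is a compact manifold of real dimension $2r(g-r)$. Comparing volumes of disjoint balls, there are at most $c_0(g)(\Lambda^gL^g)^{r(g-r)}$ such directions of dimension $r$, with $c_0(g)$ depending only on $g$. Finally $r(g-r)\leq g^2/4$, and (1) gives $\deg\Sp_B(X)\leq d\Lambda^gL^g$ for each $B$. \qed

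\subsection{Proof of Theorem \ref{galois}}
Let $\Theta=\sum\Theta_i$ be the reduced branch divisor, with ramification indices $a_i\geq2$, and put $L=4\sum(1-1/a_i)\Theta_i$. Then $\pi^*L\equiv4K_X$, so $L$ is ample. The divisor $L-2\Theta$ is effective, hence nef. By Proposition \ref{normal-covers}, $\pi$ is of type $(L,d)$ with $d=\deg\pi$, and $dL^g=4^gK_X^g$. An abelian subvariety of direction $B$ has degree at most $d\deg B$. So in both cases Theorem \ref{main} gives
\[ 4^{g-c}K_X^{g-c}\cdot Z\leq(12g^2)^c\,4^gK_X^g, \]
as required. \qed

\subsection{The relative special set}\label{relative}
We explain how to recover \cite[Theorem 1]{Bru}. Let $X\to S$ be finite over a torsor under an abelian scheme.

The set $\Sp(X/S)$ is constructible. To see this, stratify $S$ and pass to \'etale covers, so that the torsor is a polarized abelian scheme. By Proposition \ref{families} and Theorem \ref{main}(2), the directions of maximal abelian subvarieties of the fibres have bounded degree. Their cosets therefore belong to a family of finite type. In such a family, the union of the components of the preimages whose normalization is \'etale over the coset is constructible, by the argument of Lemma \ref{monodromy}(2).

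It is also closed in the Euclidean topology. Let $x_i\in\Sp(X/S)$ converge to $x$. Through each $x_i$ passes an entire curve lifting an orbit of a one-parameter subgroup, which we take of unit speed for a fixed continuous metric on the relative Lie algebra. A subsequence of these orbits converges. The lifts are then locally bounded, because the morphism to the torsor is finite. Montel's theorem yields a non-constant entire curve through $x$ in its fibre.

Thus $\Sp(X/S)$ is Zariski-closed. Its comparison with the other special sets holds fibre by fibre. The characterization of general type follows by applying the absolute statement to very general fibres of the components of $X$.

\subsection{Optimality}\label{sharp}
Fix $1\leq r<g$. Let $(B,\Theta)$ and $(B',\Theta')$ be principally polarized abelian varieties of dimensions $r$ and $g-r$, with $B'$ simple. For $a\geq3$, put $A=B\times B'$ and $H=a\Theta+3\Theta'$. Choose non-zero sections
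\[ f\in H^0(B,a\Theta),\qquad f'\in H^0(B,2a\Theta),\qquad u,u'\in H^0(B',6\Theta') \]
such that $f^2u$ and $f'u'$ have no common component. After multiplying $u'$ by a general constant, the divisor of $f^2u+f'u'$ is reduced by Bertini's theorem. The double cover
\[ X=\{y^2=f^2u+f'u'\} \]
is normal with $K_X=\pi^*H$ ample, and it is of type $(L,2)$ for $L=4H$.

If $u'(t)=0$, each component of the preimage of $B\times\{t\}$ is a copy of $B$. It is a maximal abelian subvariety, because $B'$ is simple and $\pi$ is ramified.

The branch divisor is ample and reduced, so $\pi$ is ramified over a general coset of any non-zero abelian subvariety. Hence $\Sp(X)\neq X$ by Theorem \ref{main}(3). The components of the divisor $\pi^{-1}(B\times\{u'=0\})$ are therefore components of $\Sp(X)$, and each has degree at least $\deg B$. Finally,
\[ \deg B=\frac{r!}{g!\,12^{g-r}}\,L^g, \]
and $L^g\to\infty$ as $a\to\infty$. So neither the maximal abelian subvarieties nor the components of the special set admit a degree bound that is sublinear in $L^g$.

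\end{document}
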